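\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,euscript,enumerate}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\dfn}{\textbf}
\newcommand{\cD}{\EuScript{D}}
\newcommand{\cF}{\EuScript{F}}
\newcommand{\Set}{\EuScript{S}et}
\newcommand{\sSet}{s\EuScript{S}et}
\newcommand{\sCat}{s\EuScript{C}at}
\newcommand{\jC}{\mathfrak{C}}
\newcommand{\bd}[1]{\partial\Delta^{#1}}
\newcommand{\inc}{\hookrightarrow}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\hMap}{hMap}

\begin{document}

\title[Quasi-categories and simplicial categories]{A short proof of the
equivalence between quasi-categories and simplicial categories}
\author{Claude}
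\date{Autonomous unpublished manuscript}

\begin{abstract}
We apply the rigidification functor levelwise to a Segal category and
compute the resulting mapping spaces, using only the Eilenberg--Zilber
lemma and the diagonal lemma for bisimplicial sets.  Two applications of
this computation show that the coherent nerve is a Quillen equivalence
between simplicial categories and quasi-categories.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{se:intro}

Quasi-categories and simplicial categories both describe categories with
a space of maps between any two objects.  In a simplicial category these
spaces are part of the data, while in a quasi-category they have to be
extracted from a horn-filling condition.  The two notions are related by
the coherent nerve $N\colon\sCat\to\sSet$ and its left adjoint $\jC$, the
rigidification functor.

The main obstacle to comparing them is that $\jC(X)$ is defined as a
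colimit of simplicial categories, so that the homotopy types of its
mapping spaces are not apparent.  Our purpose is to give a short way past
this obstacle, and with it new proofs of the two theorems below.  We write
$\sSet_J$ for Joyal's model category.  If $a$ and $b$ are vertices of $X$,
then $X_{a,b}$ is the corresponding object of
$(\bd{1}\downarrow\sSet_J)$, and $\hMap$ denotes the homotopy function
complex in this undercategory.

\begin{thm}\label{th:main1}
For a quasi-category $X$ and vertices $a,b\in X_0$, the simplicial sets
$\jC(X)(a,b)$ and $\hMap(\Delta^1,X_{a,b})$ are connected by a natural
zig-zag of weak homotopy equivalences.
\end{thm}

\begin{thm}\label{th:main2}
The functors $\jC\colon\sSet_J\rightleftarrows\sCat\colon N$ form a
Quillen equivalence, where $\sCat$ has Bergner's model structure.
\end{thm}

\subsection{Connections with Segal categories}
A simplex of $\jC(X)(a,b)$ is represented by a necklace in $X$, that is, a
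string of simplices joined end to end, together with a flag of subsets of
its vertices.  If each necklace is replaced by the full simplex on the same
vertices, we get a second simplicial set and a map
\[ \mu\colon M(X)(a,b)\longrightarrow \jC(X)(a,b). \]
For every $X$, the domain deformation retracts onto the discrete set of
edges from $a$ to $b$.  When $X$ is the nerve of a category, a necklace in
$X$ extends uniquely to a simplex, and $\mu$ is an isomorphism.

In a quasi-category the extension is unique only up to a contractible
space of choices.  To bring these spaces into the picture we thicken $X$ to
a Segal category $S$ and apply both constructions levelwise.  The Segal
condition then makes $\mu$ a weak equivalence \emph{in each simplicial
degree separately}.  It follows that levelwise rigidification does not
change the mapping spaces of $S$; this is Theorem~\ref{th:segal}.

We are free to choose the thickening, and we use two.  The first, available
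when $X=N\cD$, has exactly the mapping spaces of $\cD$, and shows that the
counit is a weak equivalence.  The second, available for every
quasi-category, gives Theorem~\ref{th:main1} and shows that $\jC$ reflects
weak equivalences.

\subsection{Relation with earlier work}
Theorem~\ref{th:main2} is due to Joyal \cite{J2} and Lurie \cite{L}.
Joyal compares both sides with a third model, and Lurie uses the
straightening theorem.  The closest proof to the present one is that of
Dugger and Spivak \cite{DS1,DS2}, part of which is given a streamlined
account in \cite{HHR}.  They compare $\jC(X)(a,b)$ with the nerve of a
category of necklaces, enlarge this to a category of ``gadgets,'' and reach
the homotopy function complex by fibrant replacement and Quillen's
Theorem~A.  For the counit they, like Lurie, also study an auxiliary
cosimplicial space $Q^\bullet$; see \cite{HK} for a short treatment of
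that kind of argument.  Here Theorem~\ref{th:segal} takes the place of all
these steps.  We use no model structure on Segal categories, and no
comparison between different internal mapping spaces of a quasi-category.

Several ingredients are borrowed.  Necklaces and the description of
$\jC(X)$ in Section~\ref{se:flags} come from \cite{DS1}; see also
\cite{R}.  The contraction of $M(X)(a,b)$ is the classical contraction of
the Boardman--Vogt and Dwyer--Kan resolutions of a category
\cite{BV,DK1}.  Thickening a quasi-category by means of contractible
groupoids goes back to Joyal and Tierney \cite{JT}, and the spaces
$\tX(A;u)$ of Section~\ref{se:resolutions} are instances of the relative
mapping spaces of \cite{DS2}.  The final deduction of
Theorem~\ref{th:main2} has the same outline as in \cite{L,DS2}.

That Segal categories can be rigidified was proved by Bergner \cite{B2}.
The levelwise use of $\jC$ appears in work of Moser, Rasekh, and Rovelli
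\cite{MRR}, and a related necklace formula for simplicial spaces is in
\cite{BS}.  So the statement of Theorem~\ref{th:segal} is to be expected.
What we offer is its elementary proof, and the observation that both
halves of the Quillen equivalence follow directly from it.

\subsection{Organization of the paper}
Section~\ref{se:background} states the results that we quote.
Section~\ref{se:flags} describes the simplices of $\jC(X)(a,b)$, and
Section~\ref{se:segal} contains the main computation.  The two thickenings
are treated in Section~\ref{se:resolutions}, and Theorem~\ref{th:main2}
is proved in Section~\ref{se:Qequiv}.  To keep the paper self-contained,
Section~\ref{se:leftover} supplies the classical argument that $(\jC,N)$
is a Quillen pair.

\subsection{Notation and Terminology}
Weak homotopy equivalences of simplicial sets are called \emph{Kan
equivalences}.  The weak equivalences and fibrations of $\sSet_J$ are
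\emph{Joyal equivalences} and \emph{Joyal fibrations}.  The two model
structures on $\sSet$ have the same acyclic fibrations.  We identify posets
with their nerves and sets with discrete simplicial sets.

We write $X(A)$ for the set of maps $A\to X$.  If $A\subseteq\Delta^n$
contains the vertices $0$ and $n$, then $X(A)_{a,b}$ is the subset of maps
sending these to $a$ and $b$.  The \emph{spine} $I_n\subseteq\Delta^n$ is
the union of the edges $\{i-1,i\}$, and $E^k$ is the nerve of the groupoid
with object set $[k]$ and exactly one map between any two objects.

\section{Background on the two model categories}\label{se:background}

Here we collect the foundational material used later.  The quoted results
concern one model category at a time, and their proofs do not involve a
comparison between the two.

\medskip

Let $\tau_1X$ be the fundamental category of $X$: it is generated by the
edges, with degenerate edges as identities and one relation for each
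$2$-simplex.  A functor is an \dfn{isofibration} if every isomorphism out
of the image of an object lifts to an isomorphism out of that object.

\begin{thm}[Joyal]\label{th:joyal}
There is a model category $\sSet_J$ whose cofibrations are the
monomorphisms and whose fibrant objects are the quasi-categories.  It has
the following properties.
\begin{enumerate}[(a)]
\item If $A\to B$ is a monomorphism and $X\to Y$ is a Joyal fibration, then
$X^B\to X^A\times_{Y^A}Y^B$ is a Joyal fibration, acyclic if either of the
given maps is.
\item A map $f$ of quasi-categories is a Joyal fibration if and only if it
is an inner fibration and $\tau_1f$ is an isofibration.
\item Inner anodyne maps are Joyal equivalences, and $I_n\inc\Delta^n$ is
inner anodyne.
\item The functor $R$ given by $R(Y)_k=Y(E^k)$ is right Quillen from
$\sSet_J$ to the Kan model structure.
\end{enumerate}
\end{thm}

These are the statements numbered 1.9, 1.11, 1.13, 1.19, and 1.21 in
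\cite{JT}; proofs are in \cite{J1}.

\begin{thm}[Bergner \cite{B1}]\label{th:bergner}
There is a model structure on $\sCat$ in which a functor $F$ is
\begin{enumerate}[(a)]
\item a weak equivalence if it is a Kan equivalence on all mapping spaces
and $\pi_0F$ is essentially surjective;
\item a fibration if it is a Kan fibration on all mapping spaces and
$\pi_0F$ is an isofibration.
\end{enumerate}
The acyclic fibrations are the functors that are surjective on objects and
are acyclic fibrations on all mapping spaces.
\end{thm}

We need two facts about simplicial sets.  The \emph{Eilenberg--Zilber
lemma} says that every simplex is uniquely of the form $y\circ s$, with $s$
a surjection of ordinals and $y$ nondegenerate \cite[II.3]{GZ}.  The
\emph{diagonal lemma} says that if a map of bisimplicial sets is a Kan
equivalence for each fixed value of one index, then its diagonal is a Kan
equivalence \cite[IV.1]{GJ}.

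\subsection{Rigidification and the coherent nerve}
For $i\leq j$, let $P_{i,j}$ be the poset of subsets of
$\{i,\ldots,j\}$ that contain $i$ and $j$.  For $i>j$ let it be empty.  The
simplicial category $\jC(\Delta^n)$ has objects $0,\ldots,n$, mapping
spaces $P_{i,j}$, and composition given by union.  Maps of ordinals act by
taking images.  The functor $\jC$ is extended to $\sSet$ by colimits, and
$(N\cD)_n=\sCat(\jC(\Delta^n),\cD)$.  The objects of $\jC(X)$ are the
vertices of $X$.  There is a natural isomorphism
$\pi_0\jC(X)\cong\tau_1X$, since both sides preserve colimits and send
$\Delta^n$ to $[n]$.

The next two results are well known, and the first goes back to \cite{CP}.
We prove them in Section~\ref{se:leftover}.  Those proofs rely on
Section~\ref{se:flags}, where neither result is used.

\begin{lemma}\label{le:cube}
Let $n\geq1$, and let $A\subseteq\Delta^n$ be the boundary or an inner
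horn.  Then $K_A=\jC(A)(0,n)$ is a subcomplex of $P_{0,n}$.  Extensions of
a functor $g\colon\jC(A)\to\cD$ over $\jC(\Delta^n)$ correspond
bijectively, by restriction, to extensions of $K_A\to\cD(g0,gn)$ over
$P_{0,n}$.  If $A$ is an inner horn, then $K_A\inc P_{0,n}$ is a Kan
equivalence.
\end{lemma}

\begin{prop}\label{pr:Qpair}
The adjunction $(\jC,N)$ is a Quillen pair.  Consequently $\jC$ preserves
all weak equivalences, and $N$ preserves those between fibrant objects.
\end{prop}

\section{Flags and necklaces}\label{se:flags}

In this section we write the set of $m$-simplices of $\jC(X)(a,b)$ as a
colimit of a very simple kind.  This is a form of
\cite[Corollaries 4.4 and 4.8]{DS1}, for which we give a direct proof.
The integer $m\geq0$ is fixed throughout.

\medskip

A \dfn{flag} of length $n\geq0$ is a chain of sets
\[ U=(U_0\subseteq\cdots\subseteq U_m),\qquad
   \{0,n\}\subseteq U_0,\qquad U_m=[n]. \]
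A map of flags $U\to V$ is an order-preserving map $s\colon U_m\to V_m$
such that $s(U_i)=V_i$ for all $i$; in particular $s$ is surjective.  Let
$\cF_m$ be the resulting category.

We attach two simplicial sets to $U$.  The first is $\Delta[U]=\Delta^n$,
and its only \dfn{bead} is $\Delta^n$ itself.  The second is the
\dfn{necklace} $T[U]\subseteq\Delta^n$.  Its beads are the faces spanned by
the intervals $\{u,u+1,\ldots,u'\}$, for consecutive elements $u<u'$ of
$U_0$, and $T[U]$ is their union.  For $n=0$ we agree that
$T[U]=\Delta[U]=\Delta^0$ has no beads.  A map of flags carries each bead
onto a bead or onto a vertex, so $T$ and $\Delta$ are functors
$\cF_m\to\sSet$.

Recall that the category of elements of a functor
$\Phi\colon\cF^{op}\to\Set$ has as objects the pairs $(U,x)$ with
$x\in\Phi(U)$, and has a map $(U,s^*y)\to(V,y)$ for each $s\colon U\to V$.
Its set of components is $\colim\Phi$.  We call $\Phi$ \dfn{free} if every
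component has a terminal object.

Let $B$ stand for either $T$ or $\Delta$.  A pair $(U,x\colon B[U]\to X)$
is \dfn{reduced} if $x$ is nondegenerate on every bead.

\begin{lemma}\label{le:free}
For any simplicial set $X$ and vertices $a,b$, the functor
$U\mapsto X(B[U])_{a,b}$ is free.  The terminal objects of the components
are the reduced pairs.
\end{lemma}

\begin{proof}
A map $s$ out of a flag $U$ amounts to an arbitrary choice of pairs
$\{i-1,i\}$ to collapse, since its target must be $s(U)$.  Each such pair
lies in exactly one bead.  So giving $s$ is the same as giving a surjection
of ordinals out of each bead, and the beads of $B[s(U)]$ are the images of
those beads that are not collapsed to a vertex.

It follows that a map from $(U,x)$ to a reduced pair is the same as a
factorization of $x$, on each bead, into a surjection followed by a
nondegenerate simplex.  By the Eilenberg--Zilber lemma there is exactly one
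such map.  Its target is then the same for any two pairs joined by a map,
and so is a terminal object of the component.
\end{proof}

A flag $U$ of length $n$ is an $m$-simplex of
$P_{0,n}=\jC(\Delta^n)(0,n)$.  Cutting it at the elements of $U_0$ writes
it as a composite with one factor in each bead of $T[U]$, and so lifts it
to an $m$-simplex $\langle U\rangle$ of $\jC(T[U])(0,n)$.  A map $U\to V$
sends each factor to a factor of $V$ or to an identity, and hence sends
$\langle U\rangle$ to $\langle V\rangle$.

\begin{prop}\label{pr:necklace}
The rule $(U,x)\mapsto\jC(x)\langle U\rangle$ defines a bijection
\[ \colim_{U\in\cF_m^{op}}X(T[U])_{a,b}\longrightarrow\jC(X)(a,b)_m, \]
natural in $X$.
\end{prop}

\begin{proof}
Call a flag of length $n$ \emph{atomic} if $U_0=\{0,n\}$, in which case
$T[U]=\Delta[U]$.  Let $G(X)$ be the reflexive graph with vertex set $X_0$
and edge set $\colim X(\Delta[U])$, the colimit being taken over the atomic
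flags.  Source and target are the first and last vertex, and the identity
edges come from the flag of length $0$.  Any map out of an atomic flag has
atomic target.  So by Lemma~\ref{le:free}, the non-identity edges are the
reduced pairs $(U,x)$ with $U$ atomic of positive length.

Let $FG(X)$ be the free category on this reflexive graph, and let
$\jC(X)_m$ be the category of $m$-simplices of $\jC(X)$.  Our rule gives a
natural functor $FG(X)\to\jC(X)_m$.  Both sides preserve colimits in $X$,
because $F$ is a left adjoint and colimits in $\sCat$ are formed
degreewise.  For $X=\Delta^r$ the non-identity edges are the chains
\[ \{i,j\}=W_0\subseteq\cdots\subseteq W_m\subseteq\{i,\ldots,j\},
   \qquad 0\leq i<j\leq r. \]
Every arrow $W$ of $\jC(\Delta^r)_m$ is uniquely a composite of these, as
one sees by cutting at the elements of $W_0$.  So the functor is an
isomorphism for simplices, and therefore for all $X$.

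Thus an element of $\jC(X)(a,b)_m$ is a string, possibly empty, of
non-identity edges of $G(X)$ from $a$ to $b$.  Concatenation identifies
such strings with the reduced pairs $(U,x)$ where $x\in X(T[U])_{a,b}$.
Lemma~\ref{le:free} now completes the proof.
\end{proof}

\section{Rigidification of Segal categories}\label{se:segal}

This section contains the main computation.  We first replace the necklaces
in Proposition~\ref{pr:necklace} by simplices, and then show that for a
Segal category this does not change the homotopy type.

\subsection{Replacing necklaces by simplices}
For a simplicial set $X$ and vertices $a,b$, define
\[ M(X)(a,b)=\Bigl(\,\coprod_{n\geq0}X(\Delta^n)_{a,b}\times P_{0,n}\Bigr)
   \Big/\!\sim, \]
where $(y\theta,W)\sim(y,\theta W)$ for every order-preserving
$\theta\colon[n]\to[n']$ with $\theta(0)=0$ and $\theta(n)=n'$.  There are
natural maps
\[ X(\Delta^1)_{a,b}\xrightarrow{\ \iota\ }M(X)(a,b)
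   \xrightarrow{\ \mu\ }\jC(X)(a,b), \]
given by $\iota(e)=(e,\{0,1\})$ and $\mu(x,W)=\jC(x)(W)$.

\begin{lemma}\label{le:M}
Let $X$ be any simplicial set.
\begin{enumerate}[(a)]
\item The map $\iota$ is a Kan equivalence.
\item In degree $m$, the map $\mu$ is naturally isomorphic to the map
\[ \colim_{U\in\cF_m^{op}}X(\Delta[U])_{a,b}\longrightarrow
   \colim_{U\in\cF_m^{op}}X(T[U])_{a,b} \]
induced by the inclusions $T[U]\subseteq\Delta[U]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $\rho(x,W)$ be the restriction of $x$ along the map
$[1]\to[n]$ with image $\{0,n\}$.  Then $\rho\iota$ is the identity, and
$\iota\rho(x,W)=(x,\{0,n\})$.  Now $\{0,n\}$ is the least element of
$P_{0,n}$, so there is a homotopy $P_{0,n}\times\Delta^1\to P_{0,n}$ from
the constant map at $\{0,n\}$ to the identity.  These homotopies commute
with every $\theta$, and so descend to a homotopy from $\iota\rho$ to the
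identity.

For (b), the rule $(U,x)\mapsto(x,U)$ maps the first colimit to
$M(X)(a,b)_m$.  Conversely, a chain $W=(W_0\subseteq\cdots\subseteq W_m)$
in $P_{0,n}$ becomes a flag once $W_m$ is identified with an ordinal, and
we send $(x,W)$ to $(W,x|_{W_m})$.  This respects $\sim$, because each
$\theta$ restricts to a map of flags $W\to\theta W$.  The two rules are
inverse to each other, as one sees by taking $\theta$ to be the inclusion
of $W_m$ in $[n]$.  Finally, $\mu(x,U)=\jC(x|_{T[U]})\langle U\rangle$, so
Proposition~\ref{pr:necklace} identifies $\mu$ with the stated map.
\end{proof}

\subsection{Segal categories}
Let $S$ be a simplicial object $[k]\mapsto S_{(k)}$ in $\sSet$ whose set
of vertices is constant in $k$, equal to $O$ say.  For a simplicial set
$A$, let $S(A)$ be the simplicial set $[k]\mapsto S_{(k)}(A)$.  It is the
disjoint union, over all functions $u\colon A_0\to O$, of the subcomplexes
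$S(A;u)$ of maps that agree with $u$ on vertices.  We abbreviate
$S(\Delta^1)_{a,b}$ to $S(a,b)$.

We call $S$ a \dfn{Segal category} if all the restriction maps
\[ S(\Delta^n;u)\longrightarrow S(I_n;u)=\prod_{i=1}^nS(u_{i-1},u_i),
   \qquad n\geq1, \]
are Kan equivalences.  For a flag $U$ of length $n\geq 1$, the simplicial
set $S(T[U];u)$ is a product with one factor for each bead, and so it too
maps to $S(I_n;u)$ by a Kan equivalence.  By two-out-of-three,
\begin{equation}\label{eq:segal}
S(\Delta[U])_{a,b}\longrightarrow S(T[U])_{a,b}
\quad\text{is a Kan equivalence.}\tag{$*$}
\end{equation}
In length $0$ this map is the identity.

Let $d\jC S(a,b)$ be the diagonal of the bisimplicial set
$(k,m)\mapsto\jC(S_{(k)})(a,b)_m$.  An edge of $S_{(k)}$ from $a$ to $b$
determines a vertex of $\jC(S_{(k)})(a,b)$, and so there is a natural map
$\lambda\colon S(a,b)\to d\jC S(a,b)$.

\begin{thm}\label{th:segal}
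If $S$ is a Segal category, then $\lambda\colon S(a,b)\to d\jC S(a,b)$ is
a Kan equivalence for all $a,b\in O$.
\end{thm}

\begin{proof}
The map $\lambda$ is the diagonal of the composite of bisimplicial maps
\[ S(a,b)_k\xrightarrow{\ \iota\ }M(S_{(k)})(a,b)_m
   \xrightarrow{\ \mu\ }\jC(S_{(k)})(a,b)_m. \]
By Lemma~\ref{le:M}(a), $\iota$ is a Kan equivalence for each fixed $k$.
By Lemma~\ref{le:M}(b), for each fixed $m$ the map $\mu$ is the colimit
over $\cF_m^{op}$ of the Kan equivalences \eqref{eq:segal}.  Both diagrams
are free in every degree $k$, by Lemma~\ref{le:free}, so this colimit is a
Kan equivalence by Lemma~\ref{le:colim} below.  Now apply the diagonal
lemma to $\iota$ and to $\mu$.
\end{proof}

\begin{lemma}\label{le:colim}
Let $\cF$ be a small category, and let $\Phi\to\Psi$ be an objectwise Kan
equivalence of functors $\cF^{op}\to\sSet$.  If $\Phi_k$ and $\Psi_k$ are
free for every $k$, then $\colim\Phi\to\colim\Psi$ is a Kan equivalence.
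\end{lemma}

\begin{proof}
Let $h\Phi$ be the diagonal of the bisimplicial set
\[ (p,k)\mapsto\coprod_{U^0\to\cdots\to U^p}\Phi(U^p)_k. \]
Fixing $p$, the diagonal lemma shows that $h\Phi\to h\Psi$ is a Kan
equivalence.  Fixing $k$ instead gives the nerve of the category of
elements of $\Phi_k$.  Each component of this nerve is contractible, so the
projection to $\colim\Phi_k$ is a Kan equivalence.  By the diagonal lemma
again, $h\Phi\to\colim\Phi$ is a Kan equivalence.  The same holds for
$\Psi$, and two-out-of-three finishes the proof.
\end{proof}

\begin{defn}
A \dfn{Segal resolution} of a simplicial set $X$ is a Segal category $S$
with $S_{(0)}=X$, such that each degeneracy map $X\to S_{(k)}$ is a Joyal
equivalence.
\end{defn}

\begin{cor}\label{co:zigzag}
If $S$ is a Segal resolution of $X$, then the natural maps
\[ S(a,b)\xrightarrow{\ \lambda\ }d\jC S(a,b)
   \xleftarrow{\ \kappa\ }\jC(X)(a,b) \]
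are Kan equivalences, where $\kappa$ is induced by the degeneracy maps.
\end{cor}

\begin{proof}
For $\lambda$ this is Theorem~\ref{th:segal}.  Each map
$\jC(X)(a,b)\to\jC(S_{(k)})(a,b)$ is a Kan equivalence by
Proposition~\ref{pr:Qpair}, so the diagonal lemma applies to $\kappa$.
\end{proof}

\section{Two Segal resolutions}\label{se:resolutions}

We now apply Corollary~\ref{co:zigzag}, first to coherent nerves and then
to arbitrary quasi-categories.

\subsection{Resolving a coherent nerve}
For a simplicial category $\cD$, let $\cD^{\Delta^k}$ have the same objects
as $\cD$, mapping spaces $\cD(a,b)^{\Delta^k}$, and pointwise composition.

\begin{prop}\label{pr:counit}
If $\cD$ is fibrant, then the counit $\epsilon\colon\jC(N\cD)\to\cD$ is a
weak equivalence.
\end{prop}

\begin{proof}
Put $S_{(k)}=N(\cD^{\Delta^k})$, and observe that $S(a,b)=\cD(a,b)$.  We
claim that $S$ is a Segal resolution of $N\cD$.  Each
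$\cD\to\cD^{\Delta^k}$ is a weak equivalence of fibrant objects, so
$N\cD\to S_{(k)}$ is a Joyal equivalence.  If $A\subseteq\Delta^n$ is an
inner horn, then Lemma~\ref{le:cube} shows that $S(\Delta^n;u)\to S(A;u)$
is a pullback of the acyclic fibration
\[ \cD(u_0,u_n)^{P_{0,n}}\longrightarrow\cD(u_0,u_n)^{K_A}. \]
Since $S(-)$ takes colimits to limits, it therefore takes every inner
anodyne map to an acyclic fibration.  This applies to $I_n\inc\Delta^n$,
which proves the claim.

Define $e\colon d\jC S(a,b)\to\cD(a,b)$ in degree $m$ to be the composite
\[ \jC N(\cD^{\Delta^m})(a,b)_m\xrightarrow{\ \epsilon\ }
   \sSet\bigl(\Delta^m\times\Delta^m,\cD(a,b)\bigr)
   \longrightarrow\cD(a,b)_m, \]
where the second map is restriction to the diagonal.  Each of the two
projections $\Delta^m\times\Delta^m\to\Delta^m$ is the identity on the
diagonal, and so
\[ e\lambda=\mathrm{id}\qquad\text{and}\qquad e\kappa=\epsilon. \]
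By Corollary~\ref{co:zigzag}, the first equation shows that $e$ is a Kan
equivalence, and the second then shows that $\epsilon$ is a Kan equivalence
on mapping spaces.  It is also bijective on objects.
\end{proof}

\subsection{Resolving a quasi-category}
Let $X$ be a quasi-category.  Let $\tX_{(k)}\subseteq X^{E^k}$ consist of
the simplices all of whose vertices are constant maps $E^k\to X$.  This
defines a simplicial object $\tX$ with constant vertex set $X_0$.  By
adjointness, $\tX(A;u)$ is the fiber of $R(X^A)\to R(X^{A_0})$ over $u$.
Its vertices are the maps $A\to X$ extending $u$.

\begin{lemma}\label{le:resolution}
Let $f\colon X\to Y$ be a Joyal fibration of quasi-categories, let
$A\subseteq B$ be a subcomplex with $A_0=B_0$, and let
$u\colon B_0\to X_0$.
\begin{enumerate}[(a)]
\item The map $\tX(B;u)\to\tX(A;u)\times_{\tY(A;fu)}\tY(B;fu)$ is a Kan
fibration, acyclic if $A\inc B$ is a Joyal equivalence.  Taking
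$Y=\Delta^0$, the same is true of $\tX(B;u)\to\tX(A;u)$.
\item $\tX$ is a Segal resolution of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map in (a) is obtained from $R(X^B)\to R(X^A\times_{Y^A}Y^B)$ by taking
fibers over $u\in R(X^{A_0})$.  So (a) follows from parts (a) and (d) of
Theorem~\ref{th:joyal}.  Applying it to $I_n\subseteq\Delta^n$ shows that
$\tX$ is a Segal category.

Since $E^k\to\Delta^0$ is an acyclic fibration, $\{0\}\inc E^k$ is a Joyal
equivalence, and evaluation at $0$ is an acyclic fibration $X^{E^k}\to X$.
Its restriction to $\tX_{(k)}$ is bijective on vertices.  This restriction
also has the right lifting property for $\bd{n}\inc\Delta^n$ when $n\geq1$,
because $\bd{n}$ contains all the vertices of $\Delta^n$.  So
$\tX_{(k)}\to X$ is an acyclic fibration, and its section
$X\to\tX_{(k)}$ is a Joyal equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main1}]
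Corollary~\ref{co:zigzag} gives a natural zig-zag between $\jC(X)(a,b)$ and
$\tX(a,b)$.  The $k$-simplices of the latter are the maps $C^k\to X_{a,b}$
under $\bd{1}$, where $C^k$ is the pushout of
$\bd{1}\leftarrow\bd{1}\times E^k\inc\Delta^1\times E^k$.  The cosimplicial
object $E^\bullet$ is Reedy cofibrant by Theorem~\ref{th:joyal}(d), and
hence so is $C^\bullet$ in $(\bd{1}\downarrow\sSet_J)$.  As every object of
$\sSet_J$ is cofibrant, it is left proper, and so
$\Delta^1\times E^k\to C^k$ is a Joyal equivalence.  By two-out-of-three,
so is $C^k\to\Delta^1$.  Thus $C^\bullet$ is a cosimplicial resolution of
$\Delta^1$, and $\tX(a,b)$ is by definition a homotopy function complex
$\hMap(\Delta^1,X_{a,b})$ in the sense of \cite{DK2}.
\end{proof}

\section{The Quillen equivalence}\label{se:Qequiv}

It remains to show that $\jC$ reflects weak equivalences.  Along the way we
reprove the case we need of Joyal's theorem that fully faithful,
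essentially surjective maps of quasi-categories are equivalences.

\begin{prop}\label{pr:reflect}
A map $f\colon X\to Y$ of simplicial sets is a Joyal equivalence if and
only if $\jC(f)$ is a weak equivalence.
\end{prop}

\begin{proof}
One direction is Proposition~\ref{pr:Qpair}.  Suppose that $\jC(f)$ is a
weak equivalence.  Since $\jC$ preserves weak equivalences, we may replace
$f$ by a Joyal fibration between quasi-categories.  We show that $f$ then
has the right lifting property for every $\bd{n}\inc\Delta^n$.  For $n=0$,
note that $\tau_1f=\pi_0\jC(f)$ is an essentially surjective isofibration,
and is therefore surjective on objects.

Call a simplicial set $A$ \emph{good} if $\tX(A;u)\to\tY(A;fu)$ is a Kan
equivalence for every $u\colon A_0\to X_0$.  Discrete simplicial sets are
good, both sides being a point.  By Corollary~\ref{co:zigzag} and the
hypothesis on $f$, the simplex $\Delta^1$ is good.  The Segal condition
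then shows that every $\Delta^n$ is good.  If $A$ is obtained from $A'$ by
attaching an $n$-simplex with $n\geq1$, then
\[ \tX(A;u)=\tX(A';u)\times_{\tX(\bd{n};v)}\tX(\Delta^n;v), \]
where $v$ is induced by $u$.  This is a homotopy pullback by
Lemma~\ref{le:resolution}(a), and likewise for $Y$.  So $A$ is good if $A'$
and $\bd{n}$ are.  By induction on the dimension, and then on the number of
top-dimensional simplices, all finite simplicial sets are good.

Now let $n\geq1$ and consider
\[ \tX(\Delta^n;u)\longrightarrow
   \tX(\bd{n};u)\times_{\tY(\bd{n};fu)}\tY(\Delta^n;fu)
   \longrightarrow\tY(\Delta^n;fu). \]
The composite is a Kan equivalence because $\Delta^n$ is good.  The second
map is a Kan equivalence because $\bd{n}$ is good and the pullback is taken
along a Kan fibration.  So the first map is a Kan equivalence.  It is also
a Kan fibration by Lemma~\ref{le:resolution}(a), and is therefore
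surjective on vertices.  As $u$ is arbitrary, this is the required lifting
property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main2}]
We have a Quillen pair by Proposition~\ref{pr:Qpair}.  Let $X$ be any
simplicial set, let $\cD$ be fibrant, and let $g\colon X\to N\cD$ be a map.
Its adjoint is $\epsilon\circ\jC(g)$.  By Proposition~\ref{pr:counit} this
is a weak equivalence exactly when $\jC(g)$ is, and by
Proposition~\ref{pr:reflect} that happens exactly when $g$ is a Joyal
equivalence.
\end{proof}

\section{Leftover proofs}\label{se:leftover}

We finish with the two classical results stated in
Section~\ref{se:background}.

\begin{proof}[Proof of Lemma~\ref{le:cube}]
By Proposition~\ref{pr:necklace} and Lemma~\ref{le:free}, the simplices of
$\jC(A)(i,j)$ are given by reduced pairs.  So $\jC(A)$ is a subcategory of
$\jC(\Delta^n)$, and a chain $W_0\subseteq\cdots\subseteq W_m$ belongs to
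it exactly when $W_m\cap\{w,\ldots,w'\}$ spans a simplex of $A$ for all
consecutive $w<w'$ in $W_0$.  The only subsets of $[n]$ that fail to span a
simplex of $A$ are $[n]$ and, when $A=\Lambda^n_r$, the set
$[n]\setminus\{r\}$.  Both contain $0$ and $n$.  Hence the missing chains
all lie in $P_{0,n}$, and are those for which $W_0=\{0,n\}$ and $W_m$ is
one of these sets.

In particular, every composable pair of non-identity arrows of
$\jC(\Delta^n)_m$ lies in $\jC(A)_m$, as does its composite.  So
functoriality places no condition on an extension of $g$ over $P_{0,n}$,
which proves the statement about extensions.

Finally, identify $P_{0,n}$ with $(\Delta^1)^{n-1}$, the coordinate $t_i$
recording whether a subset contains $i$.  For $A=\Lambda^n_r$ with
$0<r<n$, the description above says that $K_A$ is the union of all the
facets of this cube other than $t_r=0$.  Its inclusion is the
pushout-product of $\{1\}\inc\Delta^1$ with the boundary inclusion of
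$(\Delta^1)^{n-2}$, and so is a Kan equivalence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:Qpair}]
An adjunction of model categories is a Quillen pair provided that the right
adjoint preserves acyclic fibrations, as well as fibrations between fibrant
objects \cite[Proposition 8.5.4]{H}.

If $p$ is an acyclic fibration in $\sCat$, then $Np$ is surjective on
vertices.  By Lemma~\ref{le:cube} it has the right lifting property for
$\bd{n}\inc\Delta^n$ when $n\geq1$, so it is an acyclic fibration.  If $p$
is a fibration, the same lemma shows that $Np$ is an inner fibration.  In
particular $N$ takes fibrant objects to quasi-categories.

The edges of $N\cD$ are the vertices of the mapping spaces of $\cD$.  A
$2$-simplex consists of three such vertices $f$, $g$, $h$, together with a
$1$-simplex from $h$ to $gf$.  Hence $\tau_1N\cD\cong\pi_0\cD$ naturally in
$\cD$.  So for a fibration $p$ between fibrant objects, $\tau_1Np$ is an
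isofibration, and $Np$ is a Joyal fibration by Theorem~\ref{th:joyal}(b).

The last sentence of the proposition follows from Ken Brown's lemma, since
every simplicial set is cofibrant.
\end{proof}

\end{document}
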